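\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\val}{val}

\title{A Short Proof of the Near-Optimal Lower Bound for\\ Parameterized Euclidean $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
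\maketitle

\begin{abstract}
Euclidean $k$-means can be approximated within a factor $1+\eps$ in time $2^{\tilde O(k/\eps)}$ plus a polynomial in the input size. Cohen-Addad, Karthik, Saulpic, and Schwiegelshohn [SoCG'26] ruled out time $2^{(k/\eps)^{1-\beta}}\poly(n)$, for every $\beta>0$, under their Exponential Time for Expanders Hypothesis (XXH). Karthik and Minzer then showed that XXH fails for the parameters used there, and recovered the bound from Almost ETH by way of hypergraph coverage.

We prove the bound under either hypothesis with one elementary deterministic reduction from Max-3-SAT. The reduction colors the literals greedily and places a heavy point at each color, and its soundness follows by summing one inequality over the clusters. The proof from XXH is self-contained and ignores expansion. The proof from Almost ETH uses only Dinur's PCP theorem in addition. Neither needs the condition $k\gg1/\eps$.
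\end{abstract}

\section{Introduction}

Given $n$ points in Euclidean space, the $k$-means problem asks for $k$ centers that minimize the total squared distance from the points to their nearest centers. Approximation schemes whose running time is exponential only in $k$ and $1/\eps$ go back to \cite{VKKR03,KSS10}, and Feldman, Monemizadeh, and Sohler \cite{FMS07} brought the exponential term down to $2^{\tilde O(k/\eps)}$.

Cohen-Addad, Karthik, Saulpic, and Schwiegelshohn \cite{CKSS26} proved that this exponent is nearly optimal when $k\gg 1/\eps$, assuming a hypothesis on vertex cover in expanders that they call XXH. They embed the edges of a randomly colored expander, and then recover an almost complete vertex cover from any cheap clustering through a long structural analysis.

Karthik and Minzer \cite{KM26} observed that the Goemans--Williamson algorithm \cite{GW95} refutes XXH for the constants required in \cite{CKSS26}. They repaired the result by basing it on the Almost Exponential Time Hypothesis (Almost ETH). Their proof starts from the low-soundness PCP of \cite{BMV24}, transforms the label cover instance in several stages, and applies Feige's construction \cite{Fei98} and a blow-up to obtain hard hypergraph coverage instances of small codegree. It then builds a quasi-polynomial family of colorings and refines the cluster analysis of \cite{CKSS26}.

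Both proofs thus need a highly structured starting problem, and both have to work out what a cheap cluster looks like. This suggests the following question.

\begin{question}\label{q}
Does the $2^{(k/\eps)^{1-o(1)}}$ lower bound follow directly from an arbitrary constant gap for sparse Max-3-SAT?
\end{question}

\subsection{Our Results}

We show that it does.

\begin{theorem}[Answer to Question~\ref{q}; informal statement]\label{thm:informal}
Assume Almost ETH, and let $\beta>0$. No algorithm $(1+\eps)$-approximates Euclidean $k$-means in time $2^{(k/\eps)^{1-\beta}}\poly(n)$, in any regime where $k$ and $1/\eps$ exceed an absolute constant and $\log^2n\le k/\eps\le n$. The same holds under XXH when $k$ and $1/\eps$ exceed a fixed power of $\log n$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It contains the main theorem of \cite{CKSS26} (Corollary~\ref{cor:ckss}). That theorem is vacuously true because of the refutation in \cite{KM26}, but we make no use of this. We give an actual reduction from the XXH problem, and the same reduction gives the bound under Almost ETH.

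\subsection{Further Related Work}

\paragraph{Ideas taken from earlier work.}
The idea of naming the $k$ clusters by colors, and giving each point both color coordinates and incidence coordinates, is due to \cite{CKSS26}. Incidence vectors appear in earlier hardness proofs for $k$-means \cite{ACKS15,AKP24}, and so do heavily repeated points \cite{MNV12,Bra16}. Basing the bound on Almost ETH and a nearly linear PCP follows \cite{KM26}. Our intermediate problem is a maximization form of uniform metric labeling \cite{KT02}. Our contribution is to put one heavy point at each color, together with the resulting analysis (Lemma~\ref{lem:key}).

\paragraph{Range of parameters.}
Karthik and Minzer also treat $k$-median and exact algorithms, which we do not consider. They announce supplementary material that removes the condition $k\gg1/\eps$. We have not examined that material, and we claim no priority for the wider range of $k$.

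\paragraph{Hypotheses.}
Almost ETH was introduced by Manurangsi \cite{Man26}. It is equivalent to the Satisfiability Hypothesis of Stearns and Hunt, and it is consistent with the recent $2^{o(n)}$-time algorithms for 3-SAT; see \cite{MIT26}.

\subsection{Organization of the paper}
Section~\ref{sec:tech} explains the idea and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hyp} passes from the two hypotheses to Max-3-SAT. Section~\ref{sec:lb} states the main theorem and gives the reduction, whose completeness and soundness are proved in Sections~\ref{sec:comp} and~\ref{sec:sound}.

\section{Our Techniques}\label{sec:tech}

\paragraph{The difficulty.}
Minimizing the $k$-means cost amounts to maximizing the sum over the clusters $C$ of $\|\sum_{p\in C}p\|^2/|C|$. For incidence vectors, the numerator counts adjacent pairs inside $C$, which is a natural combinatorial objective. The trouble comes from the denominator, and from the fact that nothing ties a cluster to a color in advance.

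\paragraph{Anchors.}
For each color we add $W$ copies of a point, called its \emph{anchor}. We take $W$ somewhat larger than the number of other points that carry any one color. A cluster built around one anchor then has denominator close to $W$, so the objective simply counts adjacent pairs that share a cluster. Max-3-SAT has this form: each variable and each clause picks one of its literals, and a clause scores if it picks the same literal as one of its variables.

\paragraph{Proof overview.}
For a formula with $m$ clauses and a bounded number of occurrences per variable, we take $W=\Theta(m/k)$. Each satisfied clause saves a constant, out of a total cost of $O(mW)$. A constant gap in the formula is therefore visible at accuracy $\eps=\Theta(1/W)$, that is, when $k/\eps=\Theta(m)$.

An anchor of this weight does not outweigh the whole instance, so the usual argument that heavy points force the centers is not available. It does outweigh whatever a \emph{single} center can save on the other points. Since there are as many anchors as clusters, every cluster without an anchor is paid for by a surplus anchor in another cluster. This accounting is the whole soundness analysis.

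\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Point sets are multisets, as in \cite{CKSS26}; see Remark~\ref{rem:distinct} for distinct points. We write $\opt_k(P)$ for the optimal $k$-means cost of $P$. A \emph{$(1+\eps)$-estimate} of a number $x\ge0$ is a number in $[x/(1+\eps),(1+\eps)x]$, so it lies within $\eps x$ of $x$. Logarithms are in base $2$.

In a \emph{formula} $\varphi$, each clause is a disjunction of one to three literals on distinct variables, and each variable occurs in some clause. We write $\sat(\varphi)$ for the largest number of clauses satisfied by one assignment.

Algorithms may be randomized, with success probability at least $0.9$. All our reductions are deterministic, so the results also hold with deterministic algorithms in both hypothesis and conclusion.

The \emph{gain} of a cluster $C$ is
\[
g(C):=\frac1{|C|}\Big\|\sum_{p\in C}p\Big\|^2,\qquad g(\emptyset):=0 .
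\]

\begin{fact}[Folklore]\label{fact:gain}
We have $\opt_k(P)=\sum_{p\in P}\|p\|^2-\max\sum_{i=1}^k g(C_i)$, where the maximum is over partitions of $P$ into $k$ possibly empty clusters. Some maximizing partition keeps equal points together. Also, if a cluster $C$ is split into $A$ and $B$, then $g(C)\le g(A)+g(B)$.
\end{fact}
\begin{proof}
If $\mu$ is the centroid of $C$, then $\sum_{p\in C}\|p-z\|^2=\sum_{p\in C}\|p\|^2-g(C)+|C|\,\|z-\mu\|^2$ for all $z$. This gives the formula. For the second claim, send each point to its nearest center in an optimal solution, breaking ties by index. The third claim says that splitting a cluster does not increase its cost.
\end{proof}

\section{From the Hypotheses to Max-3-SAT}\label{sec:hyp}

\begin{hypothesis}[XXH$(\delta,\zeta,\alpha)$ with degree exponent $L>1$ \cite{CKSS26}]
Consider $d$-regular graphs $G$ on $s$ vertices, with $d=\log^Ls$, in which every set $S$ of at most $s/\polylog s$ vertices has at least $(1-\alpha)d|S|$ neighbors. For no $\beta>0$ can an algorithm distinguish the following cases in time $2^{s^{1-\beta}}$.
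\begin{description}
\item[Completeness:] Some set of $s/2$ vertices misses at most a $\zeta$ fraction of the edges.
\item[Soundness:] Every set of $s/2$ vertices misses at least a $\delta$ fraction of the edges.
\end{description}
\end{hypothesis}

\begin{hypothesis}[Almost ETH \cite{Man26}]
For no $\beta>0$ can an algorithm decide satisfiability of formulas with $s$ clauses in time $O(2^{s^{1-\beta}})$.
\end{hypothesis}

Counting variables instead of clauses gives an equivalent hypothesis \cite[Lemma~4]{Man26}. The next theorem is our only external tool, and it is needed only for Almost ETH.

\begin{theorem}[Dinur \cite{Din07}; see {\cite[Theorem~6]{Man26}}]\label{thm:pcp}
There are constants $\eta>0$ and $D_0$, and a polynomial-time algorithm that maps a formula $\psi$ with $s$ clauses to a formula $\varphi$ with $m=O(s\polylog s)$ clauses, with the following properties. Each variable of $\varphi$ occurs in at most $D_0$ clauses. If $\psi$ is satisfiable then $\sat(\varphi)=m$, and otherwise $\sat(\varphi)\le(1-\eta)m$.
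\end{theorem}

\begin{definition}
For $L\ge0$, let $\mathsf{Gap}(L)$ be the following statement. There are constants $\gamma\in(0,1)$ and $D_0\ge3$ such that, for no $\beta>0$, can an algorithm compute $\sat(\varphi)$ to within $\pm\gamma m$ in time $O(2^{m^{1-\beta}})$, on formulas with $m$ clauses in which each variable occurs at most $D_0\log^Lm$ times.
\end{definition}

\begin{lemma}\label{lem:hyp}
\textup{(a)} If $\delta>2\zeta$, then XXH$(\delta,\zeta,\alpha)$ with degree exponent $L$ implies $\mathsf{Gap}(L)$.

\noindent\textup{(b)} Almost ETH implies $\mathsf{Gap}(0)$.
\end{lemma}
\begin{proof}
(a) We use the standard encoding of Max-Cut. For each edge $uv$ of $G$, write the clauses $u\vee v$ and $\neg u\vee\neg v$. There are $m=sd$ clauses, and each variable occurs $2d\le2\log^Lm$ times. If $S$ is the set of true variables, the number of violated clauses is the number of edges inside $S$ plus the number of edges inside its complement.

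In the completeness case, let $S$ be the given set of $s/2$ vertices. By regularity, $S$ and its complement span equally many edges, so at most $2\zeta\cdot m/2$ clauses are violated. In the soundness case, for any $S$, either $S$ or its complement contains a set of $s/2$ vertices. The edges inside that set are missed by the other $s/2$ vertices, so at least $\delta\cdot m/2$ clauses are violated. Hence $\gamma=(\delta-2\zeta)/5$ separates the cases.

(b) Apply Theorem~\ref{thm:pcp} and take $\gamma=\eta/3$.

In both parts $m=O(s\polylog s)$, so $m^{1-\beta}=o(s^{1-\beta/2})$ for every $\beta\in(0,1)$.
\end{proof}

\section{Conditional Lower Bound for Euclidean $k$-means}\label{sec:lb}

As is implicit in \cite{CKSS26}, whose reduction also evaluates them, the functions $k(n)$ and $\eps(n)$ below are computable in time $\poly(n)$.

\begin{theorem}[Main theorem]\label{thm:main}
Assume $\mathsf{Gap}(L)$. Then there is a constant $K_0$ with the following property. Let $k:\mathbb N\to\mathbb N$ and $\eps:\mathbb N\to(0,1)$, and put $f:=k/\eps$. Suppose that for some constant $C_0$ and all large $n$,
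\[
k(n)\ge K_0\log^Ln,\qquad \eps(n)\le\frac1{K_0\log^{3L}n},\qquad \log^2n\le f(n)\le n,\qquad f(n)\le C_0f(n-1).
\]
Then for no $\beta>0$ can an algorithm, given a set $P$ of exactly $n$ points in $\R^{O(n)}$, output a $(1+\eps(n))$-estimate of $\opt_{k(n)}(P)$ in time $2^{f(n)^{1-\beta}}\poly(n)$.
\end{theorem}

By Lemma~\ref{lem:hyp}, this applies with $L=0$ under Almost ETH, and with the degree exponent $L$ under XXH. This is Theorem~\ref{thm:informal}. It also gives the following.

\begin{corollary}[{\cite[Theorem~5.1]{CKSS26}}]\label{cor:ckss}
Assume XXH$(\delta,\zeta,\alpha)$ with degree exponent $L>1$ and $\zeta\le\delta^5/10$. Suppose that $f(n)=O(f(n-1))$, $f(n)=o(n/\log^Ln)$, $\eps(n)\le(\log n)^{-\omega(1)}$, and $k(n)\eps(n)=\omega(\log^{2L}n)$. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}
\begin{proof}
Since $\delta>2\zeta$, we have $\mathsf{Gap}(L)$. Since $f\ge k\ge k\eps=\omega(\log^{2L}n)$, all conditions of Theorem~\ref{thm:main} are met. The remaining assumptions of \cite[Theorem~5.1]{CKSS26} are not needed.
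\end{proof}

Theorem~\ref{thm:main} is a consequence of the following unconditional reduction.

\begin{theorem}\label{thm:red}
Fix a rational $\gamma\in(0,1)$ and let $K:=10^6/\gamma^2$. Let $\varphi$ be a formula with $m$ clauses in which each variable occurs at most $D$ times, where $D\ge3$. Suppose that
\begin{equation}\label{eq:param}
k\ge10D,\qquad \eps\le\frac1{KD^3},\qquad KD^3m\le\frac k\eps\le n .
\end{equation}
Then in deterministic time $\poly(n)$ one can construct a set $P$ of exactly $n$ points in $\mathbb Z^{O(n)}$, and compute $\sat(\varphi)$ to within $\pm\gamma m$ from any $(1+\eps)$-estimate of $\opt_k(P)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ and $D_0$ from $\mathsf{Gap}(L)$, with $\gamma$ rational, and put $K_0:=8KD_0^3$. Suppose that the algorithm exists. We may assume $\beta\le1/2$.

Given a formula with $m$ clauses, where $m$ is large, let $D:=\lceil D_0\log^Lm\rceil$, and let $n$ be least with $f(n)\ge KD^3m$. Then $m\le f(n)\le n$, so $D\le2D_0\log^Ln$, and \eqref{eq:param} holds for $k(n)$ and $\eps(n)$. Running the algorithm on the point set of Theorem~\ref{thm:red} gives $\sat(\varphi)$ to within $\pm\gamma m$.

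By minimality of $n$ we have $f(n)\le C_0KD^3m=O(m\polylog m)$. Also $n\le2^{\sqrt{f(n)}}$. The total time, including the search for $n$, is therefore $2^{O(f(n)^{1-\beta})}=O(2^{m^{1-\beta/2}})$. This contradicts $\mathsf{Gap}(L)$.
\end{proof}

It remains to prove Theorem~\ref{thm:red}.

\subsection{Construction of the instance}

We use $q:=k-1$ colors, and keep one cluster for padding.

\subsubsection{Coloring the literals}

Two distinct literals \emph{conflict} if their variables are equal or occur in a common clause. There are at most $6m$ literals, and each conflicts with at most $4D+1$ others. Let $B:=\lceil12m/q\rceil$. Color the literals one at a time, giving each a color in $[q]$ that has been used fewer than $B$ times and is not the color of a conflicting literal. Such a color exists, because at most $6m/B\le q/2$ colors are full and $4D+1<q/2$.

Let $H=(V,E)$ be the incidence graph of $\varphi$. Its vertices are the variables and the clauses, and each clause is adjacent to its variables. Give each vertex $v$ a \emph{list} $\Lambda(v)\subseteq[q]$: for a variable, the colors of its two literals, and for a clause, the colors of the literals in it. Then:
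\begin{itemize}
\item $H$ has $N\le4m$ vertices and maximum degree at most $D$;
\item every list has between one and three colors;
\item every color lies in at most $M:=(D+1)B$ lists.
\end{itemize}
A \emph{labeling} picks for each vertex a color from its list. Let $\val$ be the maximum, over all labelings, of the number of edges whose endpoints get the same color.

\begin{lemma}\label{lem:val}
$\val=\sat(\varphi)$.
\end{lemma}
\begin{proof}
A labeling picks one literal of each variable, which we declare true, and one literal of each clause. Conflicting literals have different colors, so a clause and one of its variables get the same color exactly when they pick the same literal. Thus a clause lies on at most one such edge, and it can be made to lie on one exactly when it contains a true literal.
\end{proof}

\subsubsection{Construction of the point set}

Let $h$ be the least positive integer with
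\[
W:=8Dh^2\ \ge\ 96DM/\gamma .
\]
In particular $W\ge12M$. We work in $\R^{[q]}\times\R^E$. Write $E(v)$ for the set of edges at $v$, and $\one_S$ for the indicator vector of $S$. The multiset $Q$ consists of
\begin{align*}
&W\text{ copies of the \emph{anchor} } a_c:=(\one_{\{c\}},\,0) &&\text{for each color }c\in[q],\\
&\text{one point } p_v:=(\one_{\Lambda(v)},\,h\,\one_{E(v)}) &&\text{for each vertex }v\in V.
\end{align*}

For $T\subseteq V$, let $e(T)$ be the number of edges inside $T$. The edge coordinates of $\sum_{v\in T}p_v$ have squared norm $h^2b(T)$, where
\begin{equation}\label{eq:b}
b(T):=\Big\|\sum_{v\in T}\one_{E(v)}\Big\|^2=\sum_{v\in T}\deg(v)+2e(T)\ \le\ 2D|T| .
\end{equation}

\begin{lemma}\label{lem:key}
Let $g^*$ be the largest total gain of a partition of $Q$ into $q$ clusters. Then
\[
|g^*-\Gamma|\le\frac{3MN}W,\qquad\text{where}\quad \Gamma:=qW+N+\frac{|E|+\val}{4D}.
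\]
\end{lemma}

The lower bound on $g^*$ is proved in Section~\ref{sec:comp} and the upper bound in Section~\ref{sec:sound}.

\subsection{Proof of Theorem~\ref{thm:red}}

\paragraph{Size.}
By \eqref{eq:param}, both $1$ and $m/k$ are at most $1/(KD^3\eps)$. Hence $M\le2D(24m/k+1)\le50/(KD^2\eps)$. By minimality of $h$,
\begin{equation}\label{eq:W}
W\le4\cdot\frac{96DM}\gamma\le\frac{19200}{\gamma KD\eps}\le\frac\gamma{32D\eps}.
\end{equation}
Therefore $|Q|=qW+N\le k/(32\eps)+4m<n$.

\paragraph{Padding.}
With centers at the anchors, each $p_v$ pays at most $2+Dh^2\le W$, so $\opt_q(Q)\le NW$. Form $P$ by adding to $Q$ a new coordinate, and $n-|Q|$ copies of the point that equals $2NW$ in this coordinate and $0$ elsewhere. A cluster containing both this point and a point of $Q$ costs at least $(2NW)^2/2>NW$. Hence $\opt_k(P)=\opt_q(Q)$. The dimension is $q+|E|+1=O(n)$, and the construction takes time $\poly(n)$.

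\paragraph{Decoding.}
By Fact~\ref{fact:gain} and Lemmas~\ref{lem:val} and~\ref{lem:key}, $\opt_k(P)$ is within $3MN/W$ of
\[
\Big(\sum_{p\in Q}\|p\|^2-qW-N-\frac{|E|}{4D}\Big)-\frac{\sat(\varphi)}{4D},
\]
and the quantity in parentheses is known. A $(1+\eps)$-estimate is within $\eps NW$ of $\opt_k(P)$. It therefore determines $\sat(\varphi)$ with error at most
\[
4DN\Big(\frac{3M}W+\eps W\Big)\le16Dm\Big(\frac\gamma{32D}+\frac\gamma{32D}\Big)=\gamma m,
\]
by the choice of $W$ and \eqref{eq:W}. \qed

\begin{remark}\label{rem:distinct}
If distinct points are required, use $\gamma/2$ in place of $\gamma$ and give the $i$-th point an extra coordinate $i/n^3$. The cost of every partition changes by at most $n^{-3}$, so the decoding error grows by at most $8Dn^{-3}\le\gamma m/2$.
\end{remark}

\section{Completeness Analysis}\label{sec:comp}

We show that $g^*\ge\Gamma-3MN/W$. Take an optimal labeling, and let $T_c$ be the set of vertices labeled $c$, so that $|T_c|\le M$. Let the cluster $C_c$ consist of the $W$ copies of $a_c$ and the points $p_v$ with $v\in T_c$. Every point of $C_c$ equals $1$ in coordinate $c$. Keeping only this coordinate and the edge coordinates, we get
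\[
g(C_c)\ \ge\ W+|T_c|+\frac{h^2b(T_c)}{W+M}\ \ge\ W+|T_c|+\Big(1-\frac MW\Big)\frac{b(T_c)}{8D}.
\]
By \eqref{eq:b}, $\sum_cb(T_c)=2|E|+2\val\le2DN$. Summing over $c$ gives $g^*\ge\Gamma-MN/(4W)$. \qed

\section{Soundness Analysis}\label{sec:sound}

We show that $g^*\le\Gamma+3MN/W$. By Fact~\ref{fact:gain}, we may fix a partition of $Q$ into $q$ possibly empty clusters that has gain $g^*$ and keeps the copies of each anchor together. Call a vertex $v$ \emph{good} if the cluster of $p_v$ contains exactly one distinct anchor $a_c$, and $c\in\Lambda(v)$. Call it \emph{bad} otherwise.

\begin{lemma}\label{lem:cluster}
Let $C$ be a cluster with $j$ distinct anchors. Let $T$ be the set of vertices whose points lie in $C$, and let $r$ be the number of good vertices in $T$. Then
\[
g(C)\ \le\ \frac{j+1}2\,W+r+\frac{3M|T|}W+\frac{b(T)}{8D}.
\]
\end{lemma}
\begin{proof}
Let $t_c$ be the number of vertices in $T$ whose list contains $c$. Since $t_c\le M$ and $\sum_ct_c\le3|T|$, we have $\sum_ct_c^2\le3M|T|$.

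Suppose that $j=1$, and let $a_c$ be the anchor in $C$. Then $r=t_c\le|T|$, and
\[
g(C)=\frac{(W+r)^2+\sum_{c'\ne c}t_{c'}^2+h^2b(T)}{W+|T|}\ \le\ W+r+\frac{3M|T|+h^2b(T)}W .
\]
This is the claim, as $h^2/W=1/(8D)$.

Suppose that $j\ne1$, and split $C$ into its anchors and its other points. The anchors have gain $0$ if $j=0$, and gain $jW^2/(jW)=W$ otherwise. By \eqref{eq:b}, the other points have gain at most $3M+2Dh^2\le W/2$. By Fact~\ref{fact:gain}, $g(C)\le W/2$ if $j=0$, and $g(C)\le3W/2$ if $j\ge2$. In both cases $g(C)\le(j+1)W/2$.
\end{proof}

Let $R$ be the number of bad vertices. Label each good vertex with the color of the anchor in its cluster, and each bad vertex with any color from its list. An edge with both endpoints in one cluster either has equally labeled endpoints or touches a bad vertex. So there are at most $\val+DR$ such edges, and by \eqref{eq:b} the values $b(T)$ sum to at most $2|E|+2\val+2DR$.

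Now sum Lemma~\ref{lem:cluster} over the clusters. There are $q$ clusters and $q$ distinct anchors, so the numbers $(j+1)/2$ sum to $q$. We obtain
\[
g^*\ \le\ qW+(N-R)+\frac{3MN}W+\frac{|E|+\val}{4D}+\frac R4\ \le\ \Gamma+\frac{3MN}W .
\]
This completes the proof of Lemma~\ref{lem:key}, and with it the proof of Theorem~\ref{thm:main}. \qed

\end{document}
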